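\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathcal P}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\Hh}{\mathsf H}
\newcommand{\kk}{\mathsf k}
\newcommand{\ff}{\mathfrak f}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm d}

\title[Arbitrary successions of RSB phases]{Arbitrary successions of replica symmetry breaking under cooling}
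\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which finite successions of phases can be observed when a single
mixed even $p$-spin Ising model, with no external field and no two-spin term,
is cooled. The only restriction is that replica symmetry, once broken, is
never restored. In particular, for any positive integers $k_1,\dots,k_n$, one
polynomial mixture is exactly $k_j$-RSB at the $j$th of $n$ decreasing
temperatures. The same holds for any list of finite arrangements of atoms and
intervals, so cooling can destroy levels of the hierarchy and can turn full
replica symmetry breaking back into one-step breaking, any number of times. We
also show that the Parisi measure need not increase stochastically with the
inverse temperature. The proofs rest on a scaling limit at overlaps near $1$.
In this limit, the Parisi problem becomes an equilibrium problem with an
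explicit kernel and an arbitrary potential, and the temperature sets the total
mass.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Parisi's theory \cite{Parisi1979,Parisi1980}, the equilibrium of a
mean-field spin glass at inverse temperature $\beta$ is described by a
probability measure $\mu_\beta$ on $[0,1]$, the Parisi measure. Its support
lists the levels of the hierarchy into which the Gibbs measure is organized.
The model is replica symmetric if the support is one point, has $k$ steps of
replica symmetry breaking ($k$-RSB) if the support has $k+1$ points, and has
full replica symmetry breaking (FRSB) if the support contains an interval. The
phase diagram of a model records how this structure changes as $\beta$
increases.

The familiar examples suggest that cooling refines the hierarchy. In the
generalized random energy model and its continuous version, the levels freeze
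one after another, and a frozen level remains in place at all lower
temperatures \cite{Derrida1985,BovierKurkova}. Gardner predicted that the Ising
pure $p$-spin model passes from replica symmetry to $1$-RSB and then to FRSB
\cite{Gardner}. Talagrand constructed spherical models in which new overlap
scales appear successively on cooling \cite{Talagrand2000}, and richer phase
diagrams have been predicted for other spherical mixtures
\cite{CrisantiLeuzzi2004,CrisantiLeuzzi2007}. We ask what the Parisi measure of
an Ising model at one temperature implies about its structure at another.

The limiting free energy is the minimum of the Parisi functional
\cite{Guerra,Talagrand2006,Panchenko}, and $\mu_\beta$ is its unique minimizer
\cite{ACunique}. Two general results on temperature dependence are consistent
with the picture above. Auffinger and W.-K.\ Chen proved that the free energy
is concave in $\beta^2$, so the mean of the covariance function under
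$\mu_\beta$ is nondecreasing \cite{ACLegendre}. Auffinger, Chen, and Zeng
proved that the number of support points tends to infinity with $\beta$
\cite{ACZ}. The whole phase diagram is known for the pure models. For the
Sherrington--Kirkpatrick model, Lopatto showed that the support is always
connected \cite{LopattoSK,LopattoField}. For $p\geq3$, Zhou established the two
transitions predicted by Gardner \cite{ZhouI,ZhouII}.

Our starting point is the work of Aronow and Lopatto \cite{AL}. They
constructed Ising mixtures that are exactly $k$-RSB for every $k$, and obtained
a transition from $r$ to $r+1$ steps by increasing the coefficient of a
high-degree interaction. In their theorems, the parameter that drives the
transition is a coefficient of the mixture, and each transition adds a level.

Here we keep the mixture fixed and vary only the temperature. We show that,
after replica symmetry has been broken, the structure of the support at one
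temperature places no restriction on its structure at lower temperatures.

\subsection{Main results}

By a \emph{mixture} we mean a nonzero polynomial $\xi(q)=\sum_pc_pq^p$, where
$p$ ranges over even integers $p\geq4$ and $c_p\geq0$. The corresponding model
is the centered Gaussian Hamiltonian on $\{-1,1\}^N$ with
\[
 \E H_N(\sigma^1)H_N(\sigma^2)=N\beta^2\xi(R_{12}),
 \qquad R_{12}=\frac1N\sum_{i=1}^N\sigma^1_i\sigma^2_i.
\]
We write $\mu_\beta$ for its Parisi measure, whose definition is recalled in
Section~\ref{sec:variation}. See \cite{ALoverlap} for the identification of the
limiting overlaps of these models with the hierarchy prescribed by $\mu_\beta$.

The origin is always an isolated point of $\supp\mu_\beta$. To describe the
rest of the support, we use finite words in the letters $\mathsf a$ (atom) and
$\mathsf i$ (interval). The \emph{type} of a compact set with finitely many
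components is the word obtained by reading the components from left to right,
and writing $\mathsf a$ for a point and $\mathsf i$ for an interval of positive
length. The type of $\mu_\beta$ is that of $\supp\mu_\beta\setminus\{0\}$. Thus
the empty word is replica symmetry, $\mathsf a^k$ is $k$-RSB, and $\mathsf i$
is the low-temperature phase of the pure $p$-spin model.

\begin{theorem}\label{thm:main}
For any words $\mathbf w_1,\dots,\mathbf w_n$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item There exist a mixture $\xi$ and $0<\beta_1<\dots<\beta_n$ such that
 $\mu_{\beta_j}$ has type $\mathbf w_j$ for every $j$.
 \item In the list $\mathbf w_1,\dots,\mathbf w_n$, no empty word comes after a
 nonempty one.
\end{enumerate}
If they hold, then $\xi$ and the $\beta_j$ can be chosen so that the types are
unchanged by small perturbations of the $\beta_j$ and of the nonzero
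coefficients of $\xi$.
\end{theorem}

For example, one model can be $7$-RSB, then $1$-RSB, then FRSB with three
separate intervals, and then $1$-RSB again, each on an open interval of
temperatures. A model can also leave and re-enter the $1$-RSB phase any
prescribed number of times. The case $n=1$, $\mathbf w_1=\mathsf a^k$, gives
another proof that open $k$-RSB phases exist \cite[Theorem~1.1]{AL}.

The monotonicity in \cite{ACLegendre} concerns a single moment of $\mu_\beta$.
It would follow from the natural stronger property that $\mu_\beta$ increases
stochastically with $\beta$, which holds for the generalized random energy
model. Our second theorem shows that this property fails for Ising mixtures.

\begin{theorem}\label{thm:monotone}
For every $A>0$, there exist a mixture, inverse temperatures
$\beta_1<\beta_2$, and $q\in(0,1)$ such that $\mu_{\beta_1}$ and
$\mu_{\beta_2}$ are both $2$-RSB and
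\[
 \mu_{\beta_1}([q,1])>A\,\mu_{\beta_2}([q,1])>0.
\]
\end{theorem}

Both theorems are consequences of Theorem~\ref{thm:realization}, which gives an
explicit condition under which finitely many prescribed measures are the
rescaled Parisi measures of one sequence of models at different temperatures.
In our examples, the temperatures with broken symmetry are close to one
another, and most of the mass of $\mu_\beta$ is at the origin. We do not
identify the phases between consecutive $\beta_j$. We also do not classify
models with a two-spin term, for which the origin need not be isolated.

\subsection{Ideas of the proof}

A measure is the Parisi measure exactly when it is supported on the maximizers
of its first-variation function $f$. The derivative of $f$ has the sign of
$\Gamma(q)-q$, where $\Gamma$ is the mean squared magnetization. We look for a
mixture for which $\Gamma(q)-q$ nearly vanishes on a whole range of overlaps,
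so that small changes of the mixture control the support. The argument has
three steps.

\emph{Step 1: Find a degenerate model and linearize around it.}
As in \cite{AL}, we begin with a single interaction $(2\log2)q^p$ of large
degree. It freezes near $\beta=1$, leaves mass $m\approx1/\beta$ at the origin,
and puts the remaining mass at overlaps exponentially close to $1$. There,
$1-\Gamma$ is proportional to $e^{-\xi'(q)/2}$. So $\Gamma(q)=q$ holds
identically if $\xi'(q)$ behaves like $-2\log(1-q)$ plus a suitable constant.
This logarithm has strictly positive Taylor coefficients. It can therefore be
produced by interactions of much higher degree, and it leaves room for small
perturbations of either sign. Logarithmic correlations play a similar
borderline role for a particle in a random potential \cite{FyodorovBouchaud}.

We take $\beta=1+\eps s$ and a perturbation of size $\eps$. To first order in
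$\eps$, the part of the Parisi measure near $1$ becomes a measure $\nu$ of total
mass $s$ on the real line, and $f$ becomes $g-\Phi_\nu$, up to a constant. Here
$g$ is a function that we are free to choose, and $\Phi_\nu$ is linear in $\nu$
and has an explicit kernel. Neither $g$ nor the kernel depends on the
temperature.

\emph{Step 2: Choose one potential for several temperatures.}
Suppose that we want $\nu_j$ to be the solution of mass $s_j$. Then $g$ must lie
below $\Phi_{\nu_j}+c_j$, for some constant $c_j$, and touch it on
$\supp\nu_j$. This can be arranged for all $j$ at once if each of the functions
$\Phi_{\nu_j}+c_j$ is strictly the lowest on the support of its own measure.
When the $\nu_j$ are concentrated near a common point, these functions are
nearly affine, with slopes proportional to $s_j$. Lines with distinct slopes
can be translated so that each appears in their lower envelope. The internal
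structure of the $\nu_j$ does not enter this argument, and so it is arbitrary.
For the logarithmic kernel, by contrast, equilibrium measures increase with the
total mass \cite{BuyarovRakhmanov}.

\emph{Step 3: Return to polynomial mixtures.}
We minimize the Parisi functional over measures supported on the origin and on
a window near $1$, and show that the minimizers converge to the $\nu_j$. We
then check that $f<0$ at all other overlaps, dividing $[0,1]$ into regions in
the manner of \cite{AL}. Strict concavity of $f$ makes each limiting atom a
single atom of the Parisi measure. Positivity of the fourth derivative of $f$
prevents gaps inside the limiting intervals; arguments of this kind were used
in \cite{ACproperties,LopattoSK}.

Section~\ref{sec:variation} collects the variational facts.
Section~\ref{sec:limit} treats the limiting problem, Section~\ref{sec:finite}
carries out Step~3, and Section~\ref{sec:main} proves the main theorems. The
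linearization is proved in Appendix~\ref{app}.

\section{First variation and rescaling}\label{sec:variation}

Let $\xi$ be a mixture and $\Xi=\beta^2\xi$. For a probability measure $\mu$ on
$[0,1]$, set $\alpha(q)=\mu([0,q])$, and let $u$ solve
\[
 \partial_qu+\frac{\Xi''(q)}2\bigl(u_{xx}+\alpha(q)u_x^2\bigr)=0,
 \qquad u(1,x)=\ell(x):=\log(2\cosh x).
\]
The Parisi measure $\mu_\beta$ is the unique minimizer of
\[
 \Pp(\mu)=u(0,0)-\frac12\int_0^1q\,\Xi''(q)\alpha(q)\dd q.
\]
Let $X$ solve $\dd X_q=\Xi''\alpha\,u_x(q,X_q)\dd q+\sqrt{\Xi''}\dd W_q$ with
$X_0=0$, where $W$ is a Brownian motion, and define
\[
 \Gamma(q)=\E u_x(q,X_q)^2,
 \qquad
 f(q)=\frac12\int_0^q\Xi''(r)\bigl(\Gamma(r)-r\bigr)\dd r.
\]

\subsection{The first-variation criterion}

We use the following known facts.

\begin{proposition}\label{prop:known}
For every probability measure $\mu$ on $[0,1]$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
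 \item The spatial derivatives of $u$ of positive order are bounded and
 continuous, $u$ is Lipschitz in $q$, and $0\leq u_{xx}\leq1-u_x^2$. Moreover,
 $\Gamma\in C^1([0,1])$, $\Gamma(0)=0$, and
 $\Gamma'(q)=\Xi''(q)\E u_{xx}(q,X_q)^2$.
 \item The functional $\Pp$ is weakly continuous, and for every probability
 measure $\mu_1$,
 \[
  \frac{\dd}{\dd\theta}\Pp\bigl((1-\theta)\mu+\theta\mu_1\bigr)\Big|_{\theta=0^+}
  =-\int f\dd(\mu_1-\mu).
 \]
 \item The measure $\mu$ is the Parisi measure if and only if it is supported
 on the set where $f$ attains its maximum over $[0,1]$.
\end{enumerate}
\end{proposition}

For regularity and continuity, see \cite[Propositions~1--3]{ACproperties} and
\cite[Theorem~4]{JT16}. The bound on $u_{xx}$ is stated for finitely supported
measures in \cite[Lemma~2.2]{AL}, and it extends to all measures by the uniform
convergence of derivatives in \cite[Proposition~1]{ACproperties}. The
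derivative formula and (iii) are proved in \cite{JT17} and
\cite[Theorem~2]{Chen17}.

The support of $\mu_\beta$ contains $0$ \cite[Theorem~1]{ACproperties}. By (i),
we have $\Gamma\leq\Xi'$, and $\Xi'(q)<q$ for small $q>0$. Hence $f$ is
strictly decreasing near $0$, and the origin is isolated in the support. For
small $\beta$, the same argument applies on all of $(0,1]$ and gives
$\mu_\beta=\delta_0$.

\subsection{Rescaling by the mass at the origin}\label{s:rescale}

Suppose that $m=\mu(\{0\})>0$. Following the temperature--mass scaling of
\cite[Section~3.1]{AL}, we set
\[
 t=m^2\Xi'(q),\quad t_1=m^2\Xi'(1),\quad
 \gamma(t)=\frac{\alpha(q)}m,\quad B=\frac1m,\quad
 U(t,x)=m\,u\Bigl(q,\frac xm\Bigr),\quad Y_t=mX_q.
\]
Then $Y_0=0$ and, with a new Brownian motion $W$,
\begin{equation}\label{eq:system}
 U_t+\tfrac12\bigl(U_{xx}+\gamma U_x^2\bigr)=0,\qquad
 U(t_1,x)=B^{-1}\ell(Bx),\qquad
 \dd Y_t=\gamma U_x(t,Y_t)\dd t+\dd W_t.
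\end{equation}
We regard $q$, $\Gamma$, and $f$ as functions of $t$. Then
$\Gamma(t)=\E U_x(t,Y_t)^2$ and
\begin{equation}\label{eq:rescaled}
 f(t)=\frac1{2m^2}\int_0^t(\Gamma-q),
 \qquad
 m\Pp(\mu)=U(0,0)-\frac12\int_0^{t_1}q\gamma\dd t.
\end{equation}
Note that $\Gamma$ is determined by $(\gamma,B,t_1)$. The mixture enters
\eqref{eq:rescaled} only through the function $q(t)$.

Proposition~\ref{prop:known}(i) gives
\begin{equation}\label{eq:Gamma1}
 \Gamma'(t)=\E U_{xx}^2\leq B^2\bigl(1-\Gamma(t)\bigr),
 \qquad\text{and so}\qquad \Gamma(t)\leq1-e^{-B^2t}.
\end{equation}
By It\^o's formula, along $Y$ we have
\[
 \dd U_{xx}=-\gamma U_{xx}^2\dd t+U_{xxx}\dd W,\qquad
 \dd U_{xxx}=-3\gamma U_{xx}U_{xxx}\dd t+U_{xxxx}\dd W.
\]
On an open interval where $\gamma$ is constant, it follows that
$\Gamma''=\E[U_{xxx}^2-2\gamma U_{xx}^3]$ and
\begin{equation}\label{eq:Gamma3}
 \Gamma'''=\E\bigl[U_{xxxx}^2-12\gamma U_{xx}U_{xxx}^2+6\gamma^2U_{xx}^4\bigr].
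\end{equation}

\section{The limiting problem}\label{sec:limit}

Throughout this section and the next, we fix $S<\infty$ and set $I=[-2,2]$. For
a positive measure $\nu$ on $I$, we write $v(\tau)=\nu((-\infty,\tau])$ for its
distribution function on $\R$, and likewise $v_j$ for $\nu_j$.

\subsection{The kernel}

Define
\begin{equation}\label{eq:kernel}
 \kappa(u)=1+\int_0^\infty\frac{\zeta\,e^{-\zeta^2u/2}}{\sinh\pi\zeta}\dd\zeta,
 \qquad
 \kk(\tau,\sigma)=e^{-\max(\tau,\sigma)/2}\,\kappa(|\tau-\sigma|).
\end{equation}
The function $\kappa$ is positive, decreasing, and smooth on $[0,\infty)$ with
bounded derivatives, and $\kappa(0)=\frac54$, $\kappa'(0)=-\frac1{16}$. So
$\kk$ is continuous, it is smooth on each side of the diagonal, and
\begin{equation}\label{eq:slopes}
 \lim_{\sigma\downarrow\tau}\partial_\tau\kk(\tau,\sigma)=\tfrac1{16}e^{-\tau/2},
 \qquad
 \lim_{\sigma\uparrow\tau}\partial_\tau\kk(\tau,\sigma)=-\tfrac{11}{16}e^{-\tau/2}.
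\end{equation}
For a bounded function $V$ that vanishes on $(-\infty,-2)$, and for a positive
measure $\nu$ on $I$, set
\[
 \A V(\tau)=\int_\R\kk(\tau,\sigma)V(\sigma)\dd\sigma,
 \qquad
 \Phi_\nu(\tau)=-\int_0^\tau\A v.
\]

\begin{lemma}\label{lem:kernel}
The following hold for positive measures on $I$ of mass at most $S$.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item The map $\nu\mapsto\Phi_\nu$ is continuous from the weak topology to
 $C^2(I)$.
 \item There exists $C_*=C_*(S)$ such that
 $\Phi_\nu^{(4)}\geq\frac14\nu-C_*$ on $(-1,1)$, in the sense of distributions.
 \item If $\nu\neq\nu_1$ have the same mass, then
 $\int(\Phi_\nu-\Phi_{\nu_1})\dd(\nu-\nu_1)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\tau\in I$ and $\sigma\geq-2$, the kernel and its $\tau$-derivatives off
the diagonal are $O(e^{-\sigma/2})$. Weak convergence of $\nu$ implies bounded
almost everywhere convergence of $v$, which gives (i). By \eqref{eq:slopes},
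\[
 \Phi_\nu'''(\tau)=\tfrac34e^{-\tau/2}v(\tau)
 -\int\partial_\tau^2\kk(\tau,\sigma)v(\sigma)\dd\sigma
\]
almost everywhere, and the integral is Lipschitz on $I$ with constant $O(S)$.
Since $\frac34e^{-1/2}>\frac14$, one more differentiation gives (ii).

For (iii), the function $V=v-v_1$ is supported in $I$ and is nonzero in $L^2$.
Integration by parts shows that the integral in question equals $\int V\A V$.
We have
\[
 \kk(\tau,\sigma)=e^{-\tau/4}e^{-\sigma/4}\cdot
 e^{-|\tau-\sigma|/4}\kappa(|\tau-\sigma|).
\]
By \eqref{eq:kernel}, the last product is a positive mixture of functions
$e^{-\theta|\tau-\sigma|}$ with $\theta\geq\frac14$. Each of them has a strictly
positive Fourier transform, so $\int V\A V>0$.
\end{proof}

\subsection{Linearization of the magnetization}

The operator $\A$ describes the response of $\Gamma$ to a small change of
$\gamma$ that follows a long interval on which $\gamma=1$. For $T>0$, set
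\begin{equation}\label{eq:omega}
 \omega=\sqrt{\frac\pi{2T}}\,e^{-T/2},
 \qquad
 d(\tau)=\frac{1-\Gamma(T+\tau)}\omega.
\end{equation}

\begin{proposition}\label{prop:linear}
There exist $\eps_0>0$ and $C_*$, depending only on $S$, with the following
property. Let $\nu$ be a positive measure supported in $(-2,2)$ with mass
$s\leq S$. Let $0<\eps\leq\eps_0$, $T\geq\eps^{-2}$, and $t_1\geq T+2$, and
solve \eqref{eq:system} with $\gamma(t)=1+\eps v(t-T)$ and $B=1+\eps s$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
 \item $\|d-e^{-\tau/2}+\eps\A v\|_{C^1(I)}\leq C_*\eps^2$;
 \item $|(d-e^{-\tau/2})'''|\leq C_*\eps$ on $(-2,2)\setminus\supp\nu$;
 \item $d(\tau)\geq e^{-\tau/2}-C_*\eps$ for $2\leq\tau\leq t_1-T$;
 \item $d(\tau)\leq\sqrt{T/(T+\tau)}\,(e^{-\tau/2}+C_*\eps)$ for
 $-T<\tau\leq-2$;
 \item $|U(0,0)-\log2-\frac12\int_0^{t_1}\gamma|\leq C_*e^{-T/2}$.
\end{enumerate}
\end{proposition}

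The proof is in Appendix~\ref{app}. From now on, $C_*\geq1$ is a constant for
which both Lemma~\ref{lem:kernel} and Proposition~\ref{prop:linear} hold, and
we set
\[
 K=2C_*+3,\qquad g_0(\tau)=K(1-\tau-e^{-\tau}).
\]

\subsection{Compatible templates}

The following definition describes the limits that we will realize. The
conditions on intervals are what make them stable.

\begin{definition}\label{def:template}
A \emph{template} is a positive measure $\nu$ of mass in $(0,S)$ whose support
lies in $(-1,1)$ and has finitely many components, such that each component
$[a,b]$ with $a<b$ satisfies
\[
 \nu(\{a\})>0,\qquad \nu(\{b\})>0,\qquad
 \nu\geq(8C_*+8)\dd\tau\ \text{ on }[a,b].
\]
Templates $\nu_1,\dots,\nu_n$ are \emph{compatible} if there are constants
$c_j$ such that the functions $\Psi_j=\Phi_{\nu_j}+c_j$ satisfy
\begin{equation}\label{eq:compatible}
 \Psi_j<\Psi_i\quad\text{on }\supp\nu_j\qquad\text{for all }i\neq j.
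\end{equation}
\end{definition}

\begin{lemma}\label{lem:potential}
Let $\nu_1,\dots,\nu_n$ be compatible templates. There exist $g\in C^2(I)$ and
disjoint compact intervals $\cN\subset(-1,1)$, one containing each component of
each $\supp\nu_j$ in its interior, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
 \item $g\leq\Psi_j$ on $I$, with equality exactly on $\supp\nu_j$;
 \item if $\cN$ contains an isolated point of $\supp\nu_j$, then
 $(g-\Psi_j)''=-2$ on $\cN$;
 \item if $\cN$ contains an interval component, then $g^{(4)}\geq C_*+2$ near
 $\cN$, in the sense of distributions;
 \item $g'=g_0'$ outside $(-1,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:compatible}, the supports are disjoint. Near an isolated point $a$
of $\supp\nu_j$, consider the function $\Psi_j-(\tau-a)^2$. Near an interval
component $[a,b]$, consider
\[
 \Psi_j-c\,\dist(\tau,[a,b])^3+\frac{2C_*+2}{24}\dist(\tau,[a,b])^4,
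 \qquad c=\frac1{24}\min\{\nu_j(\{a\}),\nu_j(\{b\})\}.
\]
The cubic term contributes $-6c(\delta_a+\delta_b)$ to the fourth derivative,
and the quartic term contributes $2C_*+2$ outside $[a,b]$. By
Lemma~\ref{lem:kernel}(ii) and Definition~\ref{def:template}, the fourth
derivative of this function is at least $C_*+2$.

On a small enough neighborhood of its component, each of these local functions
is at most $\Psi_j$, with equality only on the component, and is strictly less
than every $\Psi_i$ with $i\neq j$. Choose a constant $C_0$ such that
$g_0-C_0<\min_i\Psi_i$ on $I$. Let $g$ be obtained by joining the local
functions to $g_0-C_0$ with a smooth partition of unity. We take the weight of
each local function to be supported in its neighborhood and equal to $1$ near
an interval $\cN$ around the component.
\end{proof}

\section{Realizing the limits by polynomial mixtures}\label{sec:finite}

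In this section, we prove the following result.

\begin{theorem}\label{thm:realization}
Let $\nu_1,\dots,\nu_n$ be compatible templates with masses $s_1,\dots,s_n$.
There exist a sequence of mixtures $\xi$ and sequences $\eps\to0$ and
$T\to\infty$ with the following properties. For each $j$, write the Parisi
measure at $\beta=1+\eps s_j$ as $m\delta_0+\mu'$, where $\mu'(\{0\})=0$.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item The image of $\eps^{-1}\mu'$ under $q\mapsto\xi'(q)-T$ converges weakly
 to $\nu_j$.
 \item For all but finitely many terms of the sequence, the Parisi measure has
 the type of $\supp\nu_j$. This remains true after sufficiently small changes
 of $\beta$ and of the nonzero coefficients of $\xi$.
\end{enumerate}
\end{theorem}

We fix $g$ and the intervals $\cN$ from Lemma~\ref{lem:potential}. The index of
the sequence is suppressed, and limits and asymptotic notation refer to it.
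Inequalities are asserted for all but finitely many terms.

\subsection{The mixtures}

Let $\lambda=2\log2$. Given $\eps>0$ and an even integer $p$, we set
\[
 \delta=K\eps,\qquad T=\lambda p+2\log(1/\delta),
\]
and define $\omega$ by \eqref{eq:omega}. For $y$ near $1$, we use the following
coordinates for an overlap $q$:
\begin{equation}\label{eq:coordinates}
 \tau=y^2\xi'(q)-T,\qquad
 \eta=\frac{1-q}\omega,\qquad
 z=\frac{\eta+\delta}{1+\delta\eta}.
\end{equation}

\begin{lemma}\label{lem:mixtures}
There exist sequences $\eps\to0$ and $p\geq\eps^{-3}$, and mixtures $\xi$, such
that the following hold uniformly for $|y-1|\leq T^{-2}$.
\begin{enumerate}[label=\textup{(\alph*)}]
 \item The lowest degree in $\xi$ is $p$. Both $\xi(1)$ and the coefficient of
 $q^p$ differ from $\lambda$ by less than $T^{-3}$.
 \item As a function of $\tau\in I$, we have $\eta=e^{-\tau/2}+\eps G(\tau)$,
 where $G\to g'$ in $C^1(I)$. On each $\cN$ that contains an interval
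 component, $G'''\geq C_*+2-o(1)$.
 \item If $|\tau|\geq2$ and $\eta\leq10/\delta$, then
 $|e^{-\tau/2}/z-1|<\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct the $l$th term of the sequence by making four choices in order.

\medskip
\noindent\emph{The perturbation.}
The $C^1$ function $g'-g_0'$ is supported in $[-1,1]$. Let $\tilde g_l$ be its
mollification at a scale that tends to $0$, and set
$b_l^*(\eta)=2\tilde g_l(-2\log\eta)/\eta$. These are smooth functions
supported in a fixed compact subset of $(e^{-1},e)$. As a function of
$e^{-\eta}\in[0,1]$, the function $b_l^*$ is smooth and vanishes near $0$, so
it can be approximated in $C^4$ by polynomials with no constant term. Replacing
each exponential $e^{-i\eta}$ by an average of nearby exponentials, we obtain
\[
 b(\eta)=\int_0^\infty e^{-\theta\eta}\,\hat b(\theta)\dd\theta,
 \qquad \hat b\in C_c((0,\infty)),
 \qquad \|b-b_l^*\|_{C^4([0,\infty))}\leq\frac1l.
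\]
Define $G_l(\tau)=K(\eta^2-1)+\eta b(\eta)/2$, evaluated at $\eta=e^{-\tau/2}$.
Then $G_l-g_0'-\tilde g_l\to0$ in $C^3(I)$, so $G_l$ has the two properties
required of $G$ in (b).

\medskip
\noindent\emph{The size of the perturbation.}
Let $\tau_\eps(\eta)=-2\log z+\eps b(\eta)$. Frullani's integral gives
\begin{equation}\label{eq:laplace}
 \tau_\eps(\eta)+2\log\frac1\delta
 =\int_0^\infty e^{-\theta\eta}
 \Bigl(2\,\frac{e^{-\delta\theta}-e^{-\theta/\delta}}\theta
 +\eps\hat b(\theta)\Bigr)\dd\theta.
\end{equation}
As $\eps\to0$, the first term in parentheses converges to $2/\theta$, locally
uniformly. So the density in \eqref{eq:laplace} is positive for small $\eps$.
Moreover,
\[
 e^{-\tau_\eps(\eta)/2}
 =\eta-\eps\bigl(K(\eta^2-1)+\eta b(\eta)/2\bigr)+O_l(\eps^2)
\]
in $C^4([\frac13,3])$. The inverse function of $\tau_\eps$ is therefore
$e^{-\tau/2}+\eps G_l(\tau)+O_l(\eps^2)$ in $C^3(I)$. Fix $\eps\leq1/l$ so
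small that the density is positive and this error is at most $\eps/l$.

\medskip
\noindent\emph{Discretization.}
Approximate \eqref{eq:laplace} in $C^4([0,10/\delta])$, with error less than
$\eps^2$, by a finite sum $\sum_ia_ie^{-\theta_i\eta}$ with $a_i,\theta_i>0$.

\medskip
\noindent\emph{The degrees.}
Let $p_i$ be an even integer nearest to $\theta_i/\omega$, and set
\[
 \xi(q)=\lambda q^p+\sum_i\frac{a_i}{p_i}q^{p_i}.
\]
Let $p\to\infty$ with all earlier choices fixed. Then $\omega$ is exponentially
small in $p$, so (a) holds for large $p$. In $C^4([0,10/\delta])$, we have
$(1-\omega\eta)^{p_i-1}\to e^{-\theta_i\eta}$ and
$\lambda p(1-\omega\eta)^{p-1}-\lambda p\to0$. The factor $y^2$ changes $\xi'$
by $O(1/T)$. Hence we may fix $p\geq\eps^{-3}$ so large that
\[
 \bigl\|y^2\xi'(1-\omega\eta)-T-\tau_\eps(\eta)\bigr\|_{C^4([0,10/\delta])}
 \leq2\eps^2.
\]
This gives (b). Since $\eta$ is decreasing in $\tau$, it also shows that
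$|\tau|\geq2$ forces $\eta\geq e-o(1)$ or $\eta\leq e^{-1}+o(1)$. There
$b_l^*=0$, so $|b|\leq1$ and $|\tau+2\log z|\leq\eps+2\eps^2$, which gives (c).
\end{proof}

In the rest of the section, we use only (a)--(c). We fix $j$ and any sequence
$\beta=1+\eps(s_j+o(1))$.

\subsection{The candidate minimizer}

Let $\W=\{q:\frac12\leq\eta\leq2\}$. Consider the compact set of probability
measures
\[
 \mathcal C=\bigl\{m\delta_0+\mu':\ \supp\mu'\subset\W,\ \
 |m\beta-1|\leq T^{-2}\bigr\}.
\]
For a measure in $\mathcal C$, we use the rescaling of Section~\ref{s:rescale}
and the coordinates \eqref{eq:coordinates} with $y=m\beta$, so that
$\tau=t-T$. By (b), the window $\W$ corresponds to an interval of values of
$\tau$ that converges to
\[
 J=[-2\log2,\,2\log2],\qquad [-1,1]\subset\operatorname{int}J,\qquad
 J\subset(-2,2).
\]
Let $\nu$ be the image of $\mu'/(m\eps)$ under $q\mapsto\tau$. Then
$\gamma=1+\eps v$, and the mass of $\nu$ is $(1/m-1)/\eps=s_j+o(1)$. By (c) at
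$\eta=0$, we have $t_1-T=2\log(1/\delta)+o(1)$. So
Proposition~\ref{prop:linear} applies to every measure in $\mathcal C$.

Let $\mu$ minimize $\Pp$ over $\mathcal C$. From now on, $f$, $\Gamma$, $d$,
and $\nu$ refer to this measure.

\begin{lemma}\label{lem:candidate}
We have $f\leq0$ on $\W$ and $f=0$ on $\supp\mu$.
\end{lemma}

\begin{proof}
For any measure in $\mathcal C$, \eqref{eq:rescaled} and
Proposition~\ref{prop:linear}(v) give
\[
 m\Pp=\log2+\frac12\int_0^{t_1}(1-q)\gamma\dd t+O(e^{-T/2}).
\]
Integration by parts gives $\int_0^{t_1}(1-q)\dd t=y^2\xi(1)$. The function
$\gamma-1$ is at most $\eps S$, and it is supported on an interval of length
$O(\log(1/\delta))$ on which $1-q\leq3\omega$. Its contribution is thus
$O(e^{-T/2})$. Uniformly on $\mathcal C$, we obtain
\[
 \frac{\Pp}\beta=\Bigl(y+\frac1y\Bigr)\log2
 +\frac y2\bigl(\xi(1)-\lambda\bigr)+O(e^{-T/2}).
\]
When $y$ moves from $1$ to $1\pm T^{-2}$, the first term increases by an amount
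of order $T^{-4}$, while the second changes by at most $T^{-5}$, by (a). So the
minimizer satisfies $|y-1|<T^{-2}$.

For $q\in\W\cup\{0\}$ and small $\theta>0$, it follows that
$(1-\theta)\mu+\theta\delta_q\in\mathcal C$. By
Proposition~\ref{prop:known}(ii), $f(q)\leq\int f\dd\mu$. Hence $f$ equals
$\int f\dd\mu$ on $\supp\mu$, and this constant is $f(0)=0$.
\end{proof}

\subsection{Convergence in the window}

Define $\ff(\tau)=2m^2(\eps\omega)^{-1}f(T+\tau)$. Since
$\Gamma-q=\omega(\eta-d)$, equation \eqref{eq:rescaled} gives
\begin{equation}\label{eq:ff}
 \ff'=\frac{\eta-d}\eps.
\end{equation}

\begin{lemma}\label{lem:convergence}
We have $\nu\to\nu_j$ weakly and $\ff\to g-\Psi_j$ in $C^2(I)$.
\end{lemma}

\begin{proof}
Pass to any subsequence along which $\nu$ converges to a measure $\nu_*$. This
measure has mass $s_j$ and is supported in $J$. By \eqref{eq:ff}, (b), and
Proposition~\ref{prop:linear}(i), we have $\ff'=g'+\A v+o(1)$ in $C^1(I)$. The
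function $\ff$ vanishes somewhere in $I$, by Lemma~\ref{lem:candidate}. Using
Lemma~\ref{lem:kernel}(i) and passing to a further subsequence, we find that
$\ff\to g-\Phi_{\nu_*}-c$ in $C^2(I)$ for a constant $c$. By
Lemma~\ref{lem:candidate}, this limit is nonpositive on $J$ and vanishes on
$\supp\nu_*$. Since $\nu_*$ and $\nu_j$ have equal mass, this fact and
Lemma~\ref{lem:potential}(i) give
\[
 \int(g-\Phi_{\nu_*})\dd(\nu_*-\nu_j)\geq0\geq
 \int(g-\Phi_{\nu_j})\dd(\nu_*-\nu_j).
\]
Lemma~\ref{lem:kernel}(iii) now forces $\nu_*=\nu_j$. Evaluating the limit on
$\supp\nu_j$ gives $c=c_j$.
\end{proof}

Call the intervals $\cN$ that contain a component of $\supp\nu_j$
\emph{active}. They lie inside the image of $\W$, so $\ff\leq0$ on them. By
Lemmas~\ref{lem:convergence} and~\ref{lem:potential}(i),
\begin{equation}\label{eq:inside}
 \ff\leq0\ \text{ on }I,\qquad
 \ff<0\ \text{ at points of $I$ not interior to an active interval.}
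\end{equation}

\subsection{The sign of the first-variation function}

\begin{lemma}\label{lem:outside}
We have $f(t)<0$ for $0<t\leq T-2$ and for $T+2\leq t\leq t_1$.
\end{lemma}

\begin{proof}
By \eqref{eq:inside}, $f(T\pm2)<0$. We consider four regions.

\medskip
\noindent\emph{Step 1: The region $t\geq T+2$.}
Here $\eta\leq\frac12$, so $z\leq1$ and
$z-\eta=\delta(1-\eta^2)/(1+\delta\eta)\geq\delta/2$. By
Proposition~\ref{prop:linear}(iii) and (c),
\[
 d\geq z-(C_*+1)\eps\geq\eta+\bigl(K/2-C_*-1\bigr)\eps>\eta.
\]
So $f$ is decreasing, and it is negative in this region.

\medskip
\noindent\emph{Step 2: The region $T/2\leq t\leq T-2$.}
We show that $d<\eta$, so that $f$ is increasing and hence negative. We have
$\eta\geq2$. Suppose first that $\eta\leq10/\delta$. Then
$1\leq z\leq1/\delta$, so (c) gives $|\tau|\leq2\log(1/\delta)+1$ and
$\sqrt{T/t}=1+o(\eps)$. By Proposition~\ref{prop:linear}(iv) and (c),
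$d\leq z(1+(C_*+2)\eps)$. On the other hand,
\[
 \eta-z=\delta z\,\frac{\eta^2-1}{\eta+\delta}\geq K\eps z.
\]
Thus $d<\eta$.

Next suppose that $\eta>10/\delta$ and $1-q\leq p^{-3}$. By (a),
$t\geq y^2(\lambda-T^{-3})pq^{p-1}\geq\lambda p-1$. Then
$e^{-\tau/2}\leq\sqrt e/\delta$, and Proposition~\ref{prop:linear}(iv) gives
$d\leq\sqrt2(\sqrt e/\delta+C_*\eps)<\eta$.

Finally, Proposition~\ref{prop:linear}(iv) and \eqref{eq:omega} imply that
\begin{equation}\label{eq:decay}
 1-\Gamma(t)\leq Ce^{-t/2},\qquad 1\leq t\leq T-2,
\end{equation}
with an absolute constant $C$. If $1-q>p^{-3}$, this gives
$1-\Gamma\leq Ce^{-T/4}<1-q$, as required.

\medskip
\noindent\emph{Step 3: The region $t_\circ\leq t\leq T/2$, for a constant
$t_\circ$.}
For $t\leq3T/4$, property (a) gives $q^{p-1}\leq\frac45$, and hence
$1-q\geq1/(5p)$. So for $1\leq t\leq T/2$, \eqref{eq:decay} yields
\[
 \int_t^{3T/4}(\Gamma-q)\geq\frac T{20p}-2Ce^{-t/2}\geq\frac1{20}-2Ce^{-t/2}.
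\]
Fix $t_\circ\geq1$ such that the right side is positive for $t\geq t_\circ$.
Then $f(t)<f(3T/4)<0$ in this region.

\medskip
\noindent\emph{Step 4: The region $0<t\leq t_\circ$.}
By \eqref{eq:Gamma1}, we have $\Gamma\leq1-e^{-2t}$. By (a), we have
$\xi'(q)\leq\xi'(1)q^{p-1}$, so $q\geq(t/2T)^{1/(p-1)}$. This lower bound tends
to $1$ uniformly on $[\frac18,t_\circ]$. On $(0,\frac18]$, it is at least
$\frac34\sqrt t$, which exceeds $2t$. So $\Gamma<q$ in this region, and $f<0$
because $f(0)=0$.
\end{proof}

\subsection{The type of the support}

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
By Lemmas~\ref{lem:candidate} and~\ref{lem:outside} and \eqref{eq:inside}, the
function $f$ is nonpositive everywhere and vanishes on $\supp\mu$. So
$\mu=\mu_\beta$ by Proposition~\ref{prop:known}(iii). Since $m\to1$ and
$\tau-(\xi'(q)-T)=O(1/T)$, assertion (i) follows from
Lemma~\ref{lem:convergence}.

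By \eqref{eq:inside}, $\supp\nu$ is contained in the active intervals, and it
meets each of them because $\nu\to\nu_j$. Let $\cN$ be active. If $\cN$ contains
an isolated point of $\supp\nu_j$, then $\ff$ is strictly concave on $\cN$, by
Lemmas~\ref{lem:convergence} and~\ref{lem:potential}(ii). As $\ff\leq0$, it has
at most one zero there. So $\supp\nu\cap\cN$ is a single point.

Suppose instead that $\cN$ contains an interval component. Then
$\supp\nu\cap\cN$ is not a single point, since $\nu\to\nu_j$. If it were
disconnected, there would be support points $a<b$ in $\cN$ with no mass between
them. On $(a,b)$, equation \eqref{eq:ff}, property (b), and
Proposition~\ref{prop:linear}(ii) give
\[
 \ff^{(4)}\geq G'''-C_*\geq1.
\]
So $\ff''$ is strictly convex on $[a,b]$. Both $a$ and $b$ are interior maxima
of $\ff$, so $\ff'=0$ and $\ff''\leq0$ at these points. Then $\ff''<0$ on
$(a,b)$, which contradicts $\ff'(a)=\ff'(b)$. Hence $\supp\nu\cap\cN$ is an
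interval of positive length, and $\mu_\beta$ has the type of $\supp\nu_j$.

It remains to prove the last assertion of (ii). If it failed for infinitely
many terms, we could choose for each of them an arbitrarily small perturbation
of $(\xi,\beta)$ with a different type. For small enough perturbations, the
new sequence still satisfies (a)--(c) and $\beta=1+\eps(s_j+o(1))$. The
argument above applies to it, which is a contradiction.
\end{proof}

\section{Prescribed successions of phases}\label{sec:main}

It remains to construct compatible templates. We write
\[
 \kappa_0=\int_0^\infty e^{-u/2}\kappa(u)\dd u=\A\one_{[0,\infty)}(0)>0.
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i). Let $F_N(\beta)$ be the expected free energy per spin. Gaussian
integration by parts gives
$F_N'(\beta)=\beta(\xi(1)-\E\langle\xi(R_{12})\rangle)\leq\beta\xi(1)$, where
$\langle\cdot\rangle$ is the Gibbs average. By the Parisi formula, the
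nonnegative function
\[
 \beta\longmapsto\log2+\tfrac12\beta^2\xi(1)-\min\Pp=\Pp(\delta_0)-\min\Pp
\]
is therefore nondecreasing. By uniqueness of the minimizer, it vanishes exactly
when $\mu_\beta=\delta_0$. This proves (ii).

Now assume (ii). For any mixture, all sufficiently small $\beta$ give the empty
word, and this is stable under small changes of the coefficients. So we may
discard the empty words and assume that every $\mathbf w_j$ is nonempty.

Take $S=n+1$. For each $j$, choose a probability measure $\rho_j$ whose support
lies in $[-\frac14,\frac14]$ and has type $\mathbf w_j$. We require that the
endpoints of each interval component are atoms, and that $\rho_j$ dominates a
positive multiple of Lebesgue measure on that component. For $r>0$, let $\nu_j$
be the image of $j\rho_j$ under $\theta\mapsto r(j+\theta)$. Its mass is $j$,
and its density on intervals is at least a constant times $1/r$. So $\nu_j$ is
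a template for small $r$.

The function $v_i$ agrees with $i\one_{[0,\infty)}$ outside $[0,Sr]$. Hence
$\A v_i=i\kappa_0+O(r)$ on $[0,Sr]$. With $c_i=\kappa_0ri^2/2$, we obtain
\[
 \Psi_i(\tau)=\kappa_0\Bigl(\frac{ri^2}2-i\tau\Bigr)+O(r^2),
 \qquad 0\leq\tau\leq Sr.
\]
If $\tau=r(j+\theta)$ with $|\theta|\leq\frac14$ and $i\neq j$, then
\[
 \Psi_i(\tau)-\Psi_j(\tau)
 =\kappa_0r\Bigl(\frac{(i-j)^2}2-(i-j)\theta\Bigr)+O(r^2)
 \geq\frac{\kappa_0r}4-O(r^2).
\]
So the templates are compatible for small $r$. Theorem~\ref{thm:realization}
gives (i), with $\beta_j=1+\eps j$, together with the stability assertion.
\end{proof}

For the second theorem, we construct two templates with two atoms each. On
passing to the larger total mass, the upper atom moves to the right and the
lower atom, which is much heavier, moves to the left.

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
For $0<h<\frac12$, let $V_0=\one_{[0,\infty)}-\theta_0\one_{[-h,0)}$ and
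$Z=\A V_0$, where $\theta_0>0$ is determined by $\int_{-h}^0Z=0$. As $h\to0$,
we have $\theta_0h=\kappa_0/\kappa(0)+O(h)$. Let
$\kappa_1=-\int_0^\infty e^{-u/2}\kappa'(u)\dd u>0$. For $0\leq\zeta\leq1$,
\eqref{eq:slopes} gives
\[
 Z'(-h+h\zeta)=\kappa_1+\frac{\kappa_0}{\kappa(0)}\cdot\frac{12\zeta-1}{16}+O(h).
\]
Since $Z$ has mean zero on $[-h,0]$,
\[
 Z(0)=h\int_0^1\zeta\,Z'(-h+h\zeta)\dd\zeta,\qquad
 Z(-h)=-h\int_0^1(1-\zeta)\,Z'(-h+h\zeta)\dd\zeta.
\]
The integrals of $12\zeta-1$ against $\zeta$ and $1-\zeta$ are $\frac72$ and
$\frac32$. We may therefore fix $h$ such that $Z(-h)<0<Z(0)$.

Fix $M>(A+1)(\theta_0+3)$, and take $S=M+3$. For small $r>0$, set
\[
 \nu_1=M\delta_{-h}+\delta_0,\qquad
 \nu_2=(M-\theta)\delta_{-h-r}+(2+\theta)\delta_r,
\]
where $\theta=\theta(r)$ solves the linear equation
$\int_{-h}^0\A(v_2-v_1)=0$. As $r\to0$, we have $\theta\to\theta_0$, and
$\A(v_2-v_1)\to Z$ uniformly on $I$. So for small $r$, the measures are
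templates of masses $M+1$ and $M+2$.

The function $\Phi_{\nu_1}-\Phi_{\nu_2}$ has derivative $\A(v_2-v_1)$. It takes
the same value at $-h$ and at $0$. For small $r$, the signs of $Z(-h)$ and
$Z(0)$ show that it is strictly larger at $-h-r$ and at $r$. After adding a
suitable constant, it is therefore negative on $\supp\nu_1$ and positive on
$\supp\nu_2$. Thus the templates are compatible.

Apply Theorem~\ref{thm:realization}, with $\beta_j=1+\eps(M+j)$, and define $q$
by $\xi'(q)-T=-h-r/2$. Both Parisi measures are eventually $2$-RSB, and
\[
 \eps^{-1}\mu_{\beta_1}([q,1])\to M+1,\qquad
 \eps^{-1}\mu_{\beta_2}([q,1])\to2+\theta.
\]
For small $r$, the ratio of these limits exceeds $A$.
\end{proof}

\appendix

\section{Linearization of the Parisi system}\label{app}

We prove Proposition~\ref{prop:linear}. We use $\tau=t-T$ as the time variable,
and write $\Hh_u$ for the heat semigroup with generator $\frac12\partial_x^2$.
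All constants depend only on $S$, and $\eps$ is assumed to be small. Set
\[
 \|\varphi\|_j=\max_{i\leq j}\sup_xe^{3|x|/2}|\varphi^{(i)}(x)|,
 \qquad
 \|\varphi\|_*=\sup_xe^{-5|x|/4}|\varphi(x)|.
\]
Since $\frac32>\frac54$, we have
$|\int\varphi\psi|\leq C\|\varphi\|_0\|\psi\|_*$. For $0<u\leq4$, the operator
$\Hh_u$ is uniformly bounded in each of these norms, and
\begin{equation}\label{eq:smoothing}
 \|\Hh_u\varphi\|_4\leq Cu^{-1/2}\|\varphi\|_3,\qquad
 \|\partial_x\Hh_u\varphi\|_*\leq Cu^{-1/2}\|\varphi\|_*.
\end{equation}
We use Gronwall's inequality on $I$ with the integrable kernel $u^{-1/2}$.

\subsection{The backward equation}

Write $U=\ell(x)+\frac12\int_t^{t_1}\gamma+w$. By \eqref{eq:system},
\begin{equation}\label{eq:w}
 w_\tau+\tfrac12w_{xx}+\gamma\tanh x\,w_x+\tfrac\gamma2w_x^2
 =\tfrac{\gamma-1}2\sech^2x.
\end{equation}
For $\tau\geq2$, we have $\gamma=B$, and the solution is
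$w=B^{-1}\ell(Bx)-\ell(x)$. In the norm $\|\cdot\|_4$, this function equals
$\eps s(x\tanh x-\ell(x))+O(\eps^2)$. On $I$, equation \eqref{eq:w} reads
\[
 w(\tau)=\Hh_{2-\tau}w(2)+\int_\tau^2\Hh_{\sigma-\tau}
 \Bigl[\gamma\tanh x\,w_x+\tfrac\gamma2w_x^2-\tfrac{\gamma-1}2\sech^2x\Bigr](\sigma)
 \dd\sigma.
\]
By \eqref{eq:smoothing}, for a large constant $L$ the right side is a
contraction on a ball of radius $C\eps$ in the norm
$\sup_\tau e^{-L(2-\tau)}\|w(\tau)\|_4$. By Gronwall's inequality applied to
$w_x$, the equation has only one solution with bounded gradient. So
$\sup_I\|w\|_4\leq C\eps$.

Let $\dot w$ solve the linear equation
\begin{equation}\label{eq:wdot}
 \dot w_\tau+\tfrac12\dot w_{xx}+\tanh x\,\dot w_x=\tfrac v2\sech^2x
 \qquad(\tau\geq-2),
\end{equation}
with the stationary solution $\dot w=s(x\tanh x-\ell(x))$ for $\tau\geq2$. On
$I$, the difference $w-\eps\dot w$ solves a linear equation whose terminal value
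is $O(\eps^2)$ in $\|\cdot\|_4$ and whose source is $O(\eps^2)$ in
$\|\cdot\|_3$. Hence
\begin{equation}\label{eq:w-expansion}
 \sup_I\|\dot w\|_4\leq C,\qquad \sup_I\|w-\eps\dot w\|_4\leq C\eps^2.
\end{equation}
Apply $\partial_\tau+\frac12\partial_x^2$ to $e^{-\tau/2}\cosh x\,\dot w$. By
\eqref{eq:wdot}, the result is $\frac12e^{-\tau/2}v\sech x$. The function itself
tends to $0$ uniformly as $\tau\to\infty$. Therefore
\begin{equation}\label{eq:wdot-formula}
 e^{-\tau/2}\cosh x\,\dot w(\tau,x)
 =-\frac12\int_\tau^\infty e^{-\sigma/2}v(\sigma)\,
 \Hh_{\sigma-\tau}\sech(x)\dd\sigma.
\end{equation}

\subsection{Before the window}

For $t\leq T-2$, we have $\gamma=1$. So the function
$\phi=\exp(U-\frac12\int_{T-2}^{t_1}\gamma)$ solves the backward heat equation
there, and
\begin{equation}\label{eq:phi}
 \phi(t,x)=2e^{(T-2-t)/2}\cosh x+\Hh_{T-2-t}R(x),\qquad
 R=2\cosh x\,\bigl(e^{w(-2,x)}-1\bigr).
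\end{equation}
By \eqref{eq:w-expansion}, $|R|+|R'|\leq C\eps e^{-|x|/2}$. In particular,
\begin{equation}\label{eq:phi00}
 \phi(0,0)=2e^{(T-2)/2}\bigl(1+O(\eps e^{-T/2})\bigr),
\end{equation}
which proves (v).

On this interval, $Y$ is the Doob transform of Brownian motion by $\phi$. The
density of $Y_t$ is thus
\begin{equation}\label{eq:density}
 \frac{e^{-x^2/2t}}{\sqrt{2\pi t}}\,\frac{\phi(t,x)}{\phi(0,0)}.
\end{equation}
It follows that
\[
 1-\Gamma(t)\leq\frac1{\sqrt{2\pi t}\,\phi(0,0)}
 \int\Bigl(\phi-\frac{\phi_x^2}\phi\Bigr)\dd x.
\]
The map $(a,b)\mapsto a-b^2/a$ is Lipschitz on the cone $|b|\leq a$, which
contains $(\phi,\phi_x)$ and $(\cosh x,\sinh x)$. Since $\Hh_u$ contracts $L^1$
and $\int\sech=\pi$, equation \eqref{eq:phi} shows that the integral is at most
$2\pi e^{(T-2-t)/2}+C\eps$. Together with \eqref{eq:phi00} and
\eqref{eq:omega}, this proves (iv).

\subsection{The forward equation}

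Let $\varrho(\tau,\cdot)$ be the density of $Y_{T+\tau}$ divided by $\omega$,
and let $\varrho_0=\pi^{-1}e^{-\tau/2}\cosh x$. By \eqref{eq:density},
\eqref{eq:phi00}, and $T\geq\eps^{-2}$,
\[
 \varrho(-2)=\varrho_0(-2)\bigl(1+\eps\dot w(-2)\bigr)+O(\eps^2)
 \quad\text{in }\|\cdot\|_*.
\]
The drift of $Y$ is bounded, so $\varrho$ is bounded on $I\times\R$ and
satisfies
\[
 \varrho(\tau)=\Hh_{\tau+2}\varrho(-2)
 -\int_{-2}^\tau\partial_x\Hh_{\tau-\sigma}\bigl[\gamma U_x\varrho\bigr](\sigma)
 \dd\sigma.
\]
The function $\varrho_0$ satisfies the same equation with $\tanh x$ in place of
$\gamma U_x$. By \eqref{eq:w-expansion}, we have
$\gamma U_x=\tanh x+\eps(v\tanh x+\dot w_x)+O(\eps^2)$, uniformly. Using
\eqref{eq:smoothing} and Gronwall's inequality twice, we obtain
\begin{equation}\label{eq:rho-expansion}
 \sup_I\|\dot\varrho\|_*\leq C,\qquad
 \sup_I\|\varrho-\varrho_0-\eps\dot\varrho\|_*\leq C\eps^2,
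\end{equation}
where $\dot\varrho(-2)=\varrho_0(-2)\dot w(-2)$ and
\[
 \dot\varrho_\tau=\tfrac12\dot\varrho_{xx}-(\tanh x\,\dot\varrho)_x
 -\bigl((v\tanh x+\dot w_x)\varrho_0\bigr)_x.
\]
Substitute $\dot\varrho=\varrho_0(\dot w+\psi)$ and use \eqref{eq:wdot}. The
equation becomes $\psi_\tau=\frac12\psi_{xx}-\frac v2(2+\sech^2x)$ with
$\psi(-2)=0$. Hence
\begin{equation}\label{eq:psi-formula}
 \psi(\tau)=-\frac12\int_{-2}^\tau v(\sigma)\,\Hh_{\tau-\sigma}(2+\sech^2)\dd\sigma.
\end{equation}

\subsection{Inside the window}

We have $d=\int\varrho\,(1-U_x^2)\dd x$, and
$1-U_x^2=\sech^2x-2\eps\tanh x\,\dot w_x+O(\eps^2)$ in $\|\cdot\|_0$.
Integration by parts gives
$\int\varrho_0\tanh x\,\dot w_x=-\int\varrho_0\dot w$. So
\eqref{eq:rho-expansion} yields
\[
 d(\tau)=e^{-\tau/2}
 +\eps\int\varrho_0\bigl[(2+\sech^2x)\dot w+\sech^2x\,\psi\bigr]\dd x+O(\eps^2).
\]
The Fourier transforms of $\sech$ and $\sech^2$ are $\pi\sech(\pi\zeta/2)$ and
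$\pi\zeta/\sinh(\pi\zeta/2)$. By Plancherel's theorem and \eqref{eq:kernel},
\[
 \frac1{2\pi}\int(2+\sech^2x)\,\Hh_u\sech(x)\dd x=\kappa(u).
\]
By \eqref{eq:wdot-formula}, \eqref{eq:psi-formula}, and the symmetry of
$\Hh_u$, the coefficient of $\eps$ is therefore
\[
 -\int_\tau^\infty e^{-\sigma/2}\kappa(\sigma-\tau)v(\sigma)\dd\sigma
 -e^{-\tau/2}\int_{-2}^\tau\kappa(\tau-\sigma)v(\sigma)\dd\sigma
 =-\A v(\tau).
\]
This proves the uniform bound in (i).

By \eqref{eq:Gamma1}, we have $d'=-\int\varrho\,U_{xx}^2$. The same expansions
give $d'=(e^{-\tau/2})'+\eps d_1+O(\eps^2)$, where the bounded function $d_1$
depends only on $\nu$. Integrating in $\tau$ and letting $\eps\to0$ with $\nu$
fixed shows that $d_1=-(\A v)'$ almost everywhere. Since $d'$ and $(\A v)'$ are
continuous, (i) follows.

Off the support of $\nu$, we insert \eqref{eq:w-expansion} and
\eqref{eq:rho-expansion} into \eqref{eq:Gamma3} and obtain
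\[
 -d'''=\frac{e^{-\tau/2}}\pi\int\bigl(16\sech^3x-96\sech^5x+90\sech^7x\bigr)\dd x
 +O(\eps)=\frac18e^{-\tau/2}+O(\eps).
\]
Here we used that the integrals of $\sech^3$, $\sech^5$, and $\sech^7$ are
$\pi/2$, $3\pi/8$, and $5\pi/16$. This proves (ii).

\subsection{After the window}

Let $\tau=2+u$ with $u\geq0$. After time $T+2$, the drift of $Y$ is
$B\tanh(Bx)$, so $Y$ is the Doob transform of Brownian motion by
$e^{-B^2u/2}\cosh(Bx)$. Since $1-U_x^2=\sech^2(Bx)$, we have
\[
 d(\tau)=\int\varrho(2,x)\chi_u(x)\dd x,\qquad
 \chi_u(x)=e^{-B^2u/2}\,\frac{\Hh_u[\sech(B\,\cdot)](x)}{\cosh(Bx)}.
\]
From $\sech(Bx)\leq2e^{\pm x/2}$, we get
$\Hh_u[\sech(B\,\cdot)]\leq2e^{u/8-|x|/2}$, and so $\|\chi_u\|_0\leq4$ for all
$u$. By \eqref{eq:rho-expansion}, $\varrho(2)$ differs from
$(e\pi)^{-1}\cosh(Bx)$ by $O(\eps)$ in $\|\cdot\|_*$. Therefore, uniformly in
$u$,
\[
 d(\tau)=B^{-1}e^{-1-B^2u/2}+O(\eps)=e^{-\tau/2}+O(\eps).
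\]
This proves (iii) and completes the proof of Proposition~\ref{prop:linear}.
\qed

\begin{thebibliography}{99}

\bibitem{AL} P.~M. Aronow and P.~Lopatto, \emph{Replica symmetry breaking at
arbitrary depth}, arXiv:2609.05317 (2026).

\bibitem{ALoverlap} P.~M. Aronow and P.~Lopatto, \emph{Overlap structure of
mixed even $p$-spin models}, arXiv:2609.17442 (2026).

\bibitem{ACproperties} A.~Auffinger and W.-K. Chen, \emph{On properties of
Parisi measures}, Probab. Theory Related Fields \textbf{161} (2015), 817--850.

\bibitem{ACunique} A.~Auffinger and W.-K. Chen, \emph{The Parisi formula has a
unique minimizer}, Comm. Math. Phys. \textbf{335} (2015), 1429--1444.

\bibitem{ACLegendre} A.~Auffinger and W.-K. Chen, \emph{The Legendre structure
of the Parisi formula}, Comm. Math. Phys. \textbf{348} (2016), 751--770.

\bibitem{ACZ} A.~Auffinger, W.-K. Chen, and Q.~Zeng, \emph{The SK model is
infinite step replica symmetry breaking at zero temperature}, Comm. Pure Appl.
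Math. \textbf{73} (2020), 921--943.

\bibitem{BovierKurkova} A.~Bovier and I.~Kurkova, \emph{Derrida's generalised
random energy models 1 and 2}, Ann. Inst. H. Poincar\'e Probab. Statist.
\textbf{40} (2004), 439--480 and 481--495.

\bibitem{BuyarovRakhmanov} V.~S. Buyarov and E.~A. Rakhmanov, \emph{Families of
equilibrium measures in an external field on the real axis}, Sb. Math.
\textbf{190} (1999), 791--802.

\bibitem{Chen17} W.-K. Chen, \emph{Variational representations for the Parisi
functional and the two-dimensional Guerra--Talagrand bound}, Ann. Probab.
\textbf{45} (2017), 3929--3966.

\bibitem{CrisantiLeuzzi2004} A.~Crisanti and L.~Leuzzi, \emph{Spherical $2+p$
spin-glass model: an exactly solvable model for glass to spin-glass
transition}, Phys. Rev. Lett. \textbf{93} (2004), 217203.

\bibitem{CrisantiLeuzzi2007} A.~Crisanti and L.~Leuzzi,
\emph{Amorphous-amorphous transition and the two-step replica symmetry breaking
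phase}, Phys. Rev. B \textbf{76} (2007), 184417.

\bibitem{Derrida1985} B.~Derrida, \emph{A generalization of the random energy
model which includes correlations between energies}, J. Physique Lett.
\textbf{46} (1985), 401--407.

\bibitem{FyodorovBouchaud} Y.~V. Fyodorov and J.-P. Bouchaud, \emph{Statistical
mechanics of a single particle in a multiscale random potential: Parisi
landscapes in finite-dimensional Euclidean spaces}, J. Phys. A \textbf{41}
(2008), 324009.

\bibitem{Gardner} E.~Gardner, \emph{Spin glasses with $p$-spin interactions},
Nuclear Phys. B \textbf{257} (1985), 747--765.

\bibitem{Guerra} F.~Guerra, \emph{Broken replica symmetry bounds in the mean
field spin glass model}, Comm. Math. Phys. \textbf{233} (2003), 1--12.

\bibitem{JT16} A.~Jagannath and I.~Tobasco, \emph{A dynamic programming approach
to the Parisi functional}, Proc. Amer. Math. Soc. \textbf{144} (2016),
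3135--3150.

\bibitem{JT17} A.~Jagannath and I.~Tobasco, \emph{Some properties of the phase
diagram for mixed $p$-spin glasses}, Probab. Theory Related Fields \textbf{167}
(2017), 615--672.

\bibitem{LopattoSK} P.~Lopatto, \emph{Full replica symmetry breaking in the
Sherrington--Kirkpatrick model}, arXiv:2607.11756 (2026).

\bibitem{LopattoField} P.~Lopatto, \emph{Parisi measure of the
Sherrington--Kirkpatrick model with external field}, arXiv:2610.00127 (2026).

\bibitem{Panchenko} D.~Panchenko, \emph{The Parisi formula for mixed $p$-spin
models}, Ann. Probab. \textbf{42} (2014), 946--958.

\bibitem{Parisi1979} G.~Parisi, \emph{Infinite number of order parameters for
spin-glasses}, Phys. Rev. Lett. \textbf{43} (1979), 1754--1756.

\bibitem{Parisi1980} G.~Parisi, \emph{A sequence of approximated solutions to
the S-K model for spin glasses}, J. Phys. A \textbf{13} (1980), L115--L121.

\bibitem{Talagrand2000} M.~Talagrand, \emph{Multiple levels of symmetry
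breaking}, Probab. Theory Related Fields \textbf{117} (2000), 449--466.

\bibitem{Talagrand2006} M.~Talagrand, \emph{The Parisi formula}, Ann. of Math.
(2) \textbf{163} (2006), 221--263.

\bibitem{ZhouI} Y.~Zhou, \emph{On the Gardner transition in the Ising pure
$p$-spin glass}, arXiv:2408.14630 (2024).

\bibitem{ZhouII} Y.~Zhou, \emph{On the Gardner transition in the Ising pure
$p$-spin glass II}, arXiv:2608.06523 (2026).

\end{thebibliography}

\end{document}
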